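\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An explicit uniform bound]{Pseudo-Abelian and Liouvillian integrals on reversible systems: an explicit uniform bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first Melnikov function of polynomial deformations of systems with a Liouvillian first integral $A(x)y^2+B(x)$. Under a reality condition, satisfied on an open set of such systems in every degree, we bound its number of zeros on a whole period annulus explicitly in terms of the degrees. Around a center the bound is polynomial. It depends neither on the coefficients nor on the real exponents, and in particular it is uniform in the slow-fast limit.
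\end{abstract}

\maketitle

\section{Introduction and main results}

When an integrable planar system is deformed, the linear part of the displacement function is an integral over the unperturbed ovals. The infinitesimal Hilbert problem asks for a bound on its number of zeros in terms of the degrees. For Hamiltonian systems the integral is Abelian. There a bound was shown to exist in \cite{V,K1}, made explicit in \cite{BNY}, and made polynomial in \cite{DLS}.

For Darboux systems the integral is pseudo-Abelian, and the Picard--Fuchs system on which the explicit bounds rest is not available. Local boundedness of the number of zeros was proved in the generic case \cite{N,BM}, in an exponential case \cite{BMN1}, and in the simplest slow-fast case \cite{BMN2}. The recent uniform bound on limit cycles \cite{O} gives a bound on the number of simple zeros for all integrable systems. None of these results produces a number. In this paper we obtain explicit bounds for a family containing Darboux systems of arbitrary degree with irrational exponents, as well as systems whose first integral is only Liouvillian.

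We consider the form
\begin{equation}\label{sys}
\omega_0=2M(x)\,y\,dy+\bigl(N(x)y^2+L(x)\bigr)dx,
\end{equation}
where $M,N,L\in\R[x]$ have degree at most $n$, $n\ge1$, and $ML\not\equiv0$. The lines $M=0$ are invariant. Between two of them we put
\[
A=\exp\int\frac NM\,dx>0,\qquad B=\int\frac{AL}M\,dx,\qquad H=Ay^2+B.
\]
Then $dH=(A/M)\,\omega_0$. In general $B$ is not an elementary function.

Let $\gamma(t)\subset H^{-1}(t)$, $\tau_0<t<\tau_1$, be a period annulus. The oval $\gamma(t)$ lies over a segment $[x_-(t),x_+(t)]$. It surrounds the singular points $(p,0)$, where $p$ runs over the roots of $L$ in this segment. We denote their number by $r$, so $1\le r\le n$. For the annulus of a center, $r=1$.

Consider the deformation $\omega_0+\ep_1\eta$, where
\begin{equation}\label{eta}
\eta=\frac{P\,dx+Q\,dy}{M^\kappa},\qquad P,Q\in\R[x,y],\quad \deg P,\ \deg Q,\ \kappa\le m,\quad m\ge1.
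\end{equation}
Polynomial deformations correspond to $\kappa=0$. Up to sign, the linear part in $\ep_1$ of the displacement function is
\begin{equation}\label{I}
I(t)=\oint_{\gamma(t)}\frac AM\,\eta .
\end{equation}

Let $\Sigma$ be the set of roots of $ML$. We make the following assumption.

\medskip
\noindent\textbf{(R)} \emph{The set $\Sigma$ is real, and}
\[
\frac{B''}{B'}=\frac{L'}L+\frac{N-M'}M=\sum_{p\in\Sigma}\frac{\alpha_p}{x-p}\qquad\text{with all }\alpha_p\ge0 .
\]

\noindent For instance, (R) holds if $\deg N<\deg M$, the roots of $ML$ are real and simple, and $N(p)/M'(p)>1$ at each root of $M$. This is an open condition on $(M,N,L)$ of given degrees.

\begin{example}\label{ex}
Take a slow-fast Darboux system, in the sense of \cite{BMN2}, with first integral $H_0P_0^\ep$, where
\[
H_0=\prod_{i=1}^k|x-p_i|^{a_i},\qquad P_0=q(x)-y^2,\qquad 0<\ep\le\min a_i,
\]
$q$ is a real polynomial and the $p_i$ are real and distinct. With $M_0=\prod(x-p_i)$, the system is
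\[
\omega_\ep=P_0M_0\frac{dH_0}{H_0}+\ep M_0\,dP_0 .
\]
The form $-\omega_\ep$ is of type \eqref{sys}, with $n=k+\deg q$ and
\[
M=\ep M_0,\quad N=M_0H_0'/H_0,\quad L=-(Nq+Mq'),\quad A=H_0^{1/\ep},\quad B=-Aq.
\]
Since $\alpha_{p_i}\ge a_i/\ep-1\ge0$, condition (R) holds exactly when the roots of $L$ are real. This is automatic if the roots of $q$ are real, because $-L/(Mq)=A'/A+q'/q$ then has no zeros off the real axis. On $\gamma(t)$ we have $AP_0=-t$, so the pseudo-Abelian integral $\oint\eta/(P_0M_0)$ equals $-\ep I(t)/t$. The model example of \cite{BMN2} is the case $H_0=|1-x|$, $q=x$, after exchanging $x$ and $y$.
\end{example}

\begin{theorem}\label{main}
Assume \textup{(R)} and put $d=4r+4$. Either $I\equiv0$, or $I$ has at most
\[
7n\bigl(5\,d^{\,d+1}\,nm\bigr)^{d}
\]
zeros in $(\tau_0,\tau_1)$, counted with multiplicity. In particular, on the whole period annulus of a center the number of zeros is at most $Cn^9m^8$, where $C$ is an absolute constant.
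\end{theorem}

\begin{corollary}\label{cor1}
For the systems of Example~\ref{ex} with $L$ having only real roots, this bound holds for the pseudo-Abelian integrals on every period annulus in $P_0\neq0$. It is the same for all $\ep\in(0,\min a_i]$, all real exponents $a_i$, and all positions of the lines and of the turning points.
\end{corollary}

\begin{corollary}\label{cor2}
Consider the reversible quadratic systems
\[
\dot x=-y+xy,\qquad \dot y=x+Dx^2+Fy^2,\qquad D\in\R,\quad F\notin(-\tfrac12,\tfrac32).
\]
For polynomial deformations of degree $m$, the first Melnikov function has at most $Cm^8$ isolated zeros on each period annulus, where $C$ is an absolute constant.
\end{corollary}

Without (R) we obtain a weaker conclusion, valid for all systems \eqref{sys}.

\begin{theorem}\label{local}
Let the annulus surround a nondegenerate center of \eqref{sys}, at which $H=\tau_0=0$, and suppose $I\not\equiv0$.
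\begin{enumerate}
\item The order of $I$ at $t=0$ is at most $C(nm)^8$, where $C$ is an absolute constant.
\item For $\tau<\tau_1$, the number of zeros of $I$ in $(0,\tau]$ is at most $C(\omega_0,\tau)\,m^8$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not obtain an explicit bound for all Darboux systems. Theorem~\ref{main} also does not contain the theorem of \cite{BMN2}, which allows non-reversible systems. Within its class, it is global and explicit, and it allows further turning points and ovals surrounding several singular points, two of the situations left open there. For $M=1$, $N=0$ it concerns hyperelliptic Hamiltonians with real critical points, for which a tower bound was announced in \cite{NY}. For earlier results on reversible quadratic centers with algebraic level curves see \cite{GGI}.
\end{remark}

A proof by variation and the argument principle has to follow every time scale of a degenerating family. We avoid this by using only signs. After some differentiations, $I$ becomes a loop integral with kernel $(t-B(x))^{-1/2}$. Condition (R) lets us push the loop onto curves where $B$ is real and lies outside $(\tau_0,\tau_1)$. There the kernel obeys Descartes' rule, so the zeros of $I$ are controlled by the sign changes of an explicit density. Khovanskii's method bounds these independently of all parameters.

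The reduction to sign changes on a cut is a relative of Petrov's trick \cite{Pe}. Integration by parts combined with Chebyshev properties of kernels of this type is used in \cite{GMV,GLT}. Lemma~\ref{kh} is a version of a theorem of Khovanskii \cite{K2}, and Lemma~\ref{bern} is a version of an inequality from \cite{KY}. We include their proofs.

\section{Reduction to a single kernel}

This section does not use (R). Put $l=\lfloor m/2\rfloor$. Let $\cL$ be a thin clockwise loop in the complex $x$-plane around $[x_-(t),x_+(t)]$. The zeros $x_\pm(t)$ of $t-B$ are simple, so $(t-B)^{1/2}$ is single-valued on $\cL$. We choose the branch that is positive on the upper bank of the segment.

\begin{proposition}\label{red}
There is a real rational function $\rho$, with poles only in $\Sigma$ and with numerator and denominator of degree at most $8nm$, such that
\begin{equation}\label{Ig}
I(t)=\oint_\cL g\,(t-B)^{l+1/2}dx,\qquad g=\rho A^{1/2-l}.
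\end{equation}
At a simple root of $L$ where $M\ne0$, the pole of $\rho$ has order at most $2l$.
\end{proposition}

\begin{proof}
On the oval, $f(x)y^jdy$ has the same integral as $-f'y^{j+1}dx/(j+1)$, and $f(x)y^{2j}dx$ has integral zero. Since $y^2=(t-B)/A$, we get
\[
I=\sum_{j=0}^l\oint_\cL R_j\,A^{1/2-j}(t-B)^{j+1/2}dx,
\]
where $M^{\kappa+2}R_j$ is a polynomial of degree at most $m+n$. Integration by parts gives
\[
\oint_\cL R\,A^{1/2-j}(t-B)^{j+1/2}dx=\oint_\cL \widetilde R\,A^{-1/2-j}(t-B)^{j+3/2}dx,
\]
with
\[
(j+\tfrac32)\,\widetilde R=(RM/L)'-(j+\tfrac12)RN/L .
\]
Write $R$ with a power of $ML$ as denominator. One such step multiplies the denominator by $(ML)^2$ and raises the degree of the numerator by at most $4n$. At a simple root of $L$ where $M\neq0$, it raises the order of the pole by at most $2$.

We start with the denominator $(ML)^{\kappa+2}$ and make at most $l$ steps. The final denominator has degree at most $2n(2m+2)\le8nm$. The final numerator has degree at most $m+n+n(m+2)+2nm\le7nm$.
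\end{proof}

It follows that $I^{(l+1)}$ is a nonzero constant multiple of
\begin{equation}\label{J}
J(t)=\oint_\cL g\,(t-B)^{-1/2}dx=2\Re\int_{\cL^+}g\,(t-B)^{-1/2}dx,
\end{equation}
where $\cL^+$ is the upper half of $\cL$.

\section{Pushing the loop to real values of $B$}

In this section we assume (R). The functions $A^{1/2}$, $B$, $g$ continue from the real interval under the annulus to the upper half-plane $\C_+$, and by reflection to the lower one. Put $\alpha=\sum\alpha_p$. Since $L$ has a root where $M\ne0$, we have $\alpha\ge1$. Hence
\begin{equation}\label{nev}
\Im\frac{B''}{B'}<0\quad\text{in }\C_+,\qquad |B'(x)|=\mathrm{const}\prod_{p\in\Sigma}|x-p|^{\alpha_p}.
\end{equation}
The function $B$ is continuous on $\overline{\C}_+$, and there
\begin{equation}\label{asym}
B(x)-B(p)\sim c_p(x-p)^{\alpha_p+1}\ \ (x\to p),\qquad B(x)\sim c_\infty x^{\alpha+1}\ \ (x\to\infty),
\end{equation}
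with nonzero constants.

Let $p_-\le p_+$ be the smallest and the largest root of $L$ in $[x_-(t),x_+(t)]$. Let $S_\pm$ be the component of $\R\setminus\Sigma$ that contains $x_\pm(t)$. It has $p_\pm$ as an endpoint, and $\pm B'>0$ on it. These data do not depend on $t$.

\begin{lemma}\label{inv}
The inverse of $B|_{S_+}$ extends to a continuous map $\xi_+:\overline\C_+\to\overline\C_+$, holomorphic in $\C_+$, with $\xi_+(\C_+)\subset\C_+$, $B\circ\xi_+=\mathrm{id}$ and $\xi_+(\infty)=\infty$.

There are at most $2n$ real values $v$ with $\xi_+(v)\in\Sigma$. On each complementary interval $\xi_+$ is analytic, and either $\xi_+$ is real throughout, or $\xi_+\in\C_+$ and $\Im\xi_+'\ne0$ throughout.

The same holds for the inverse $\xi_-$ of $B|_{S_-}$, which maps $\overline\C_+$ to the closed lower half-plane.
\end{lemma}

\begin{proof}
Fix $x_0\in S_+$ and put $v_0=B(x_0)$. For $0<\theta<\pi$ solve
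\[
\dot x=e^{i\theta}/B'(x),\qquad x(0)=x_0,
\]
so that $B(x(s))=v_0+se^{i\theta}$. We have $\Im\dot x(0)>0$ and $\ddot x=-(B''/B')\dot x^2$. At a first zero of $\Im\dot x$, the point $x$ would lie in $\C_+$ and $\dot x$ would be real and nonzero. By \eqref{nev} we would have $\Im\ddot x>0$ there, which is impossible at a first zero.

So $\Im x$ increases. By \eqref{nev}, $|B'|\ge\mathrm{const}\,(\Im x)^\alpha$, and the solution exists for all $s\ge0$. Put $\xi_+(v_0+se^{i\theta})=x(s)$. This is a continuous right inverse of $B$ on $\C_+$. It is therefore holomorphic, and it continues the real inverse.

By \eqref{asym}, $B$ is proper on $\overline\C_+$ and has finite fibers there. The cluster set of $\xi_+$ at a real point $v$ is connected and lies in $B^{-1}(v)$, so it is a single point. This gives the continuous extension, and \eqref{asym} gives $\xi_+(\infty)=\infty$. The extension is injective, so it meets $\Sigma$ at most $2n$ times. Elsewhere it is analytic by the inverse function theorem.

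Letting $\theta\to0$ and $\theta\to\pi$, we see that $\Im\xi_+(v_0\pm s)$ is nondecreasing in $s\ge0$. Suppose $\Im\xi_+$ vanishes at a point of a complementary interval. By monotonicity and analyticity it then vanishes on the whole interval. Otherwise $\xi_+\in\C_+$ there. In that case $\Im\xi_+'$ does not change sign, while at any of its zeros we would have
\[
\Im\xi_+''=-(\xi_+')^2\,\Im (B''/B')(\xi_+)>0 .
\]
So it has no zeros.

For $S_-$, apply the same argument to $-B$ and reflect.
\end{proof}

Put $\psi_\pm(v)=g(\xi_\pm(v))/B'(\xi_\pm(v))$. Let $V\subset\R\cup\{\infty\}$ consist of $\infty$, the critical values of $B$ on $[p_-,p_+]$, and the real $v$ for which $\xi_+(v)$ or $\xi_-(v)$ lies in $\Sigma$. Then $|V|\le5n+1\le 6n$, and $V$ is disjoint from $(\tau_0,\tau_1)$. In $\overline\C_+$ we have
\begin{equation}\label{growth}
\psi_\pm=O\bigl(|v-v_*|^{-10nm}\bigr)\ \ (v\to v_*\in V\cap\R),\qquad \psi_\pm=O\bigl(|v|^{10nm}\bigr)\ \ (v\to\infty).
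\end{equation}
Indeed, $A=B'M/L$ gives
\[
|g/B'|=|\rho|\,|M/L|^{1/2-l}\,|B'|^{-1/2-l},\qquad l+\tfrac12\le m .
\]
Near $p\in\Sigma$ this is $O(|x-p|^{-9nm-\alpha_pm})$. Near infinity it is $O(|x|^{9nm})$. Now use \eqref{asym} and $\alpha_p\ge0$. The exponents in \eqref{growth} do not depend on the $\alpha_p$.

On $\R\setminus V$ define the density
\begin{equation}\label{nu}
\nu(v)=\sum_{\substack{p_-<x<p_+\\ B(x)=v}}\frac{g(x)}{|B'(x)|}+\nu_+(v)-\nu_-(v),
\end{equation}
where
\[
\nu_\pm(v)=\begin{cases}-\Re\psi_\pm(v),& v<B(p_\pm),\\ \phantom{-}\Im\psi_\pm(v),& v>B(p_\pm).\end{cases}
\]
It is analytic on each component of $\R\setminus V$, and it vanishes on $(\tau_0,\tau_1)$.

Consider finite real combinations of values of derivatives,
\[
\cD f=\sum_{i,j}c_{ij}f^{(j)}(t_i),\qquad t_i\in(\tau_0,\tau_1),
\]
and put $\varphi_\cD(v)=\cD\,|t-v|^{-1/2}$, where $\cD$ acts in $t$. The function $|v|^{1/2}\varphi_\cD$ is analytic in $1/v$ at infinity. By the order of $\varphi_\cD$ at $\infty$ we mean the order of this function. We call $\cD$ \emph{admissible} if $\varphi_\cD$ vanishes to order at least
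\[
e=10nm+1
\]
at every point of $V$.

\begin{proposition}\label{rep}
If $\cD$ is admissible, then
\[
\cD J=2\int_\R\nu(v)\,\varphi_\cD(v)\,dv,
\]
and the integral converges absolutely.
\end{proposition}

\begin{proof}
Let $\Phi(v)=\cD(t-v)^{-1/2}$ on $\overline\C_+$, with the branch that is positive for $v<t$. Then $\Phi=\varphi_\cD$ to the left of all $t_i$, and $\Phi=i\varphi_\cD$ to their right.

Choose $v_1<\tau_1$ larger than all $t_i$. As $\cL^+$ we may take the real segment from $x_-(v_1)$ to $x_+(v_1)$, with small upper detours around the points $x_\pm(t_i)$ and around the roots of $L$. Apply $\cD$ under the integral sign in \eqref{J}. The poles of $g$ have order less than $e$, so the resulting integrand is regular at the roots of $L$, and those detours can be removed.

The part of the path over $[p_-,p_+]$ contributes $\int g\,\varphi_\cD(B)\,dx$. This is the integral of $\varphi_\cD$ against the sum in \eqref{nu}.

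On the part to the right of $p_+$ substitute $x=\xi_+(v)$. We get $\int\psi_+\Phi\,dv$ along a path from $B(p_+)$ to $v_1$ that passes above the $t_i$. By \eqref{growth} and admissibility, $\psi_+\Phi$ is continuous at the finite points of $V$ and is $O(|v|^{-3/2})$ at infinity. Cauchy's theorem in $\C_+$ gives
\[
\Re\int_{B(p_+)}^{v_1}\psi_+\Phi\,dv
=-\Re\int_{-\infty}^{B(p_+)}\psi_+\varphi_\cD\,dv-\Re\int_{v_1}^{\infty}i\psi_+\varphi_\cD\,dv
=\int_\R\nu_+\varphi_\cD\,dv .
\]
The last equality uses that $\psi_+$ is real on $(B(p_+),v_1)$.

Finally, reflect the part to the left of $p_-$ in the real axis. This does not change the real part of the integral. Substitute $x=\xi_-(v)$. The path now runs from $v_1$ to $B(p_-)$, and the same computation gives $-\int\nu_-\varphi_\cD\,dv$.
\end{proof}

The functions $\varphi_\cD$ satisfy Descartes' rule.

\begin{lemma}\label{cheb}
Let $\tau_0<v_0<t_i<v_1<\tau_1$ for all $i$, with the $t_i$ distinct. Let $\cD\ne0$ involve only derivatives of orders $j<\mu_i$ at $t_i$. Then $\varphi_\cD$ has at most $\sum\mu_i-1$ zeros, counted with multiplicity, on the arc $(\R\cup\{\infty\})\setminus[v_0,v_1]$. On this arc, $\varphi_\cD$ is $|v-v_1|^{-1/2}$ times an analytic function.
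\end{lemma}

\begin{proof}
The coordinate $z=(v-v_0)/(v-v_1)$ identifies the arc with $(0,\infty)$. With $\sigma(t)=(t-v_0)/(v_1-t)>0$ we have
\[
|t-v|=\frac{(v_1-t)\,|v-v_1|}{v_1-v_0}\,\bigl(z+\sigma(t)\bigr).
\]
Hence $\varphi_\cD=|v-v_1|^{-1/2}\chi(z)$, where $\chi$ is a nontrivial combination of the functions $(z+\sigma(t_i))^{-1/2-j}$, $j<\mu_i$. Therefore
\[
\chi(z)=\int_0^\infty e^{-zs}s^{-1/2}\sum_i\pi_i(s)e^{-\sigma(t_i)s}\,ds,
\]
with polynomials $\pi_i$ of degree less than $\mu_i$, not all zero.

We use two classical facts \cite[Part V, Chapter 1]{PS}. Such an exponential polynomial has at most $\sum\mu_i-1$ real zeros. The number of real zeros of a Laplace transform, counted with multiplicity, is at most the number of sign changes of its density. Together they prove the claim.
\end{proof}

\section{Sign changes of the density}

This section does not use (R).

\begin{lemma}\label{kh}
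Let $d\ge4$, and let $\Omega\subset\R^d$ be a union of components of $\{\Delta\neq0\}$ for a polynomial $\Delta$. Let
\[
\Omega=X_0\supset X_1\supset\dots\supset X_s,\qquad s<d,
\]
where $X_j$ is the zero set of a smooth function $f_j$ on $X_{j-1}$, and $df_j\ne0$ along $X_j$. Suppose that on $X_{j-1}$ the form $df_j$ is a nowhere vanishing multiple of the restriction of a polynomial form $\omega_j$.

If $\Delta$, the $\omega_j$ and the polynomials $F_1,\dots,F_{d-s}$ have degree at most $D$, where $D\geq1$, then the system $F_1=\dots=F_{d-s}=0$ has at most $(d^dD)^d$ nondegenerate solutions on $X_s$.
\end{lemma}

\begin{proof}
Let $Z_s(D)$ be the best possible bound. By B\'ezout's theorem $Z_0(D)\le D^d$. We show that $Z_s(D)\le2Z_{s-1}(dD)$. This gives $Z_s(D)\le 2^s(d^sD)^d\le(d^dD)^d$.

Take a finite set of nondegenerate solutions. After a small generic change of the constant terms of the $F_i$, these solutions persist, and $\Gamma=\{F=0\}\subset X_{s-1}$ is a smooth curve, closed in $\Omega$. It is oriented by the vector field dual to
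\[
\omega_1\wedge\dots\wedge\omega_{s-1}\wedge dF_1\wedge\dots\wedge dF_{d-s}.
\]
The value $G$ of $\omega_s$ on this field is a polynomial of degree at most $dD$. It is a nowhere vanishing multiple of the derivative of $f_s$ along $\Gamma$.

The chosen solutions are simple zeros of $f_s|_\Gamma$. On an arc of $\Gamma$ between two consecutive ones, $G$ takes both signs. For small generic $\delta$, each such arc therefore contains a nondegenerate solution of $G=\delta$. So there are at most $Z_{s-1}(dD)$ such arcs.

The number of chosen solutions exceeds the number of arcs by at most the number of noncompact components of $\Gamma$ that contain one of them. On each noncompact component the function $|x|^2+\Delta^{-2}$ is unbounded. So the component contains a nondegenerate solution of $\Delta^2(|x|^2-R)+1=0$ for large generic $R$. This equation has degree at most $2D+2\le dD$, so these components also number at most $Z_{s-1}(dD)$.
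\end{proof}

For $k\ge1$ put
\[
\mathcal S_k=\bigl(5\,d^{\,d+1}nm\bigr)^d,\qquad d=4k .
\]

\begin{proposition}\label{signs}
Let $\Omega_1,\dots,\Omega_k\subset\C\setminus\Sigma$ be open convex sets, each defined by at most four linear inequalities. On each of them fix branches of $A^{1/2}$ and $B$ with $B'=AL/M$. Let $x_i(s)\in\Omega_i$ be analytic curves, defined on a common interval, such that
\[
B(x_i(s))=v_*+e^{i\theta}s,\qquad \Re\bigl(\beta_i/B'(x_i(s))\bigr)>0,
\]
for some constants $v_*,\beta_i\in\C$ and $\theta\in\R$. Then for any $\lambda_i\in\C$ the function
\[
u(s)=\Re\sum_{i=1}^k\lambda_i\,\frac{g(x_i(s))}{B'(x_i(s))}
\]
changes sign at most $\mathcal S_k$ times.
\end{proposition}

\begin{proof}
Put $w_i(s)=A^{-1/2}(x_i(s))$, so that $1/B'=w_i^2M/L$ along the curve. In $\C^{2k}=\R^d$, with coordinates $(x_i,w_i)$, let $\Omega$ be defined by
\[
x_i\in\Omega_i,\qquad \Re\bigl(\beta_iw_i^2M(x_i)\overline{L(x_i)}\bigr)>0 .
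\]
We take for $\Delta$ the product of the left-hand sides of all the defining inequalities. Its degree is at most $k(2n+6)$.

On $\Omega$ the functions
\[
\Theta_i=\log\bigl(\beta_iw_i^2M(x_i)/L(x_i)\bigr)+\log\bigl(B'(x_i)/\beta_i\bigr)
\]
are single-valued. Here the first logarithm is the principal one, and the second is a branch on the convex set $\Omega_i$. We have $e^{\Theta_i}=w_i^2A(x_i)$, so the second branch can be chosen to make $\Theta_i$ vanish on our curve. Moreover,
\[
d\Theta_i=2\,\frac{dw_i}{w_i}+\frac{N(x_i)}{M(x_i)}\,dx_i .
\]

As the first $2k$ functions $f_j$ in Lemma~\ref{kh} take $\Re\Theta_i$ and $\Im\Theta_i$. On their common zero set the $x_i$ are local coordinates, and
\[
dB(x_i)=\frac{L(x_i)}{M(x_i)\,w_i^2}\,dx_i
\]
is a nowhere vanishing rational form. As the remaining $2k-1$ functions take
\[
\Im e^{-i\theta}\bigl(B(x_i)-v_*\bigr)\quad(1\le i\le k),\qquad \Re e^{-i\theta}\bigl(B(x_i)-B(x_1)\bigr)\quad(2\le i\le k).
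\]
After multiplication by the squared moduli of their denominators, all the differentials become polynomial forms of degree at most $4n+8$. The hypotheses of Lemma~\ref{kh} hold, and $s\mapsto(x_i(s),w_i(s))_i$ is an injective immersion into the curve $X_{d-1}$.

Along it $g/B'=\rho(x_i)\,w_i^{2l+1}M(x_i)/L(x_i)$. The numerator and denominator of $\rho M/L$ have degree at most $9nm$. Clearing denominators in the same way, the equation $u=\delta$ becomes a polynomial equation of degree at most
\[
18knm+2l+1\le20knm=5dnm .
\]
For small generic $\delta$, any finite number of sign changes of $u$ gives at least as many nondegenerate solutions. Now apply Lemma~\ref{kh} with $D=5dnm$.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
We first count the sign changes of $\nu$. On a component of $\R\setminus V$, formula \eqref{nu} involves $\xi_+$, $\xi_-$ and at most $r-1$ real inverse branches of $B$ on $(p_-,p_+)$. By Lemma~\ref{inv}, each of these branches is of one of two kinds.
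\begin{itemize}
\item It is real and stays in one component of $\R\setminus\Sigma$. Then $B'$ is real and of constant sign along it, and we take for $\Omega_i$ the vertical strip over that component.
\item It stays in the upper or lower half-plane, and $\Im(1/B')=\Im\xi_\pm'$ has constant sign. We take this half-plane for $\Omega_i$.
\end{itemize}
In both cases $\Omega_i$ avoids $\Sigma$, because $\Sigma$ is real. By Proposition~\ref{signs}, $\nu$ has at most $\mathcal S=\mathcal S_{r+1}$ sign changes on each of the at most $6n$ components. Put
\[
K=6n\mathcal S+6n(e+1).
\]
We claim that if $J$ has more than $K$ zeros, then $J\equiv0$.

Choose $v_0,v_1\in(\tau_0,\tau_1)$ enclosing $K+1$ of these zeros. On the arc of Lemma~\ref{cheb} prescribe a simple zero at each sign change of $\nu$ outside $V$. At each point of $V$ prescribe a zero of order $e$ or $e+1$. Moving along the arc, we choose these orders so that $\nu\chi$ does not change sign for an analytic function $\chi$ having exactly the prescribed zeros. The total number $K'$ of conditions is at most $K$.

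Take $K'+1$ of the zeros of $J$, counted with multiplicity. The corresponding functionals $\cD$ form a space of dimension $K'+1$, and all of them satisfy $\cD J=0$. For some $\cD\ne0$ in this space, $\varphi_\cD$ has the prescribed zeros. By Lemma~\ref{cheb} it has no others on the arc, and the orders are exact. So $\cD$ is admissible and $\nu\varphi_\cD$ does not change sign. By Proposition~\ref{rep} its integral is zero. Hence $\nu\equiv0$, and therefore $\cD J=0$ for every admissible $\cD$.

Admissibility amounts to $K''=e|V|\le K$ linear conditions. Take $K''$ zeros of $J$ and any other point $t_*\in(\tau_0,\tau_1)$. There is an admissible $\cD\neq0$ built from these zeros and from the value at $t_*$. The coefficient of the value at $t_*$ is nonzero, for otherwise $\varphi_\cD$ would have more zeros than Lemma~\ref{cheb} allows. So $\cD J=0$ gives $J(t_*)=0$. This proves the claim.

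If $J\equiv0$, then $I$ is a polynomial of degree at most $l$. Otherwise, by Rolle's theorem, $I$ has at most $K+l+1\le7n\mathcal S$ zeros.
\end{proof}

\begin{proof}[Proof of the Corollaries]
Corollary~\ref{cor1} follows from Example~\ref{ex}.

In Corollary~\ref{cor2} we have $2M=1-x$, $N=F$ and $L=x+Dx^2$. Thus
\[
\frac{B''}{B'}=\frac{L'}L+\frac{-2F-1}{x-1},
\]
and (R) holds for $F\le-\frac12$.

For $F\ge\frac32$ put $X=1/(1-x)$ and multiply the deformed form by $X^4$. We obtain a system \eqref{sys} with
\[
2M=X^3,\qquad N=FX^2,\qquad L=(X-1)\bigl((1+D)X-D\bigr).
\]
Now $B''/B'=L'/L+(2F-3)/X$, and (R) holds again. The new deformation is of type \eqref{eta}, with $8m$ in place of $m$.

In both cases $\deg L\le2$, and $L$ has opposite signs at $x_-(t)$ and $x_+(t)$. So $r=1$.
\end{proof}

For Theorem~\ref{local} we need one more lemma.

\begin{lemma}\label{bern}
Let $U$ be an open rectangle, $E\subset U$ a compact set and $E_0\subset E$ a disc. Let $f$ be holomorphic near $\overline U$ and nonzero on $\partial U$. If the total variation of $\arg f$ along $\partial U$ is at most $W$, then
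\[
\max_E|f|\le e^{CW}\max_{E_0}|f|,\qquad C=C(U,E,E_0).
\]
\end{lemma}

\begin{proof}
Map $U$ conformally onto the unit disc. The function $f$ has at most $W/2\pi$ zeros. Let $b$ be the Blaschke product with these zeros. The oscillation of $\arg(f/b)$ is at most $2W$ on the boundary, and hence inside. So the conjugate harmonic function $\log|f/b|$ has oscillation $O(W)$ on $E$.

Moreover $|b|\le1$. The mean over $E_0$ of the logarithm of the modulus of a Blaschke factor is bounded below, independently of the position of its zero. Hence $\max_{E_0}|b|\ge e^{-O(W)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $x=X(\zeta)$ be the inverse of the analytic coordinate $\zeta=\sqrt B$. Choose a thin rectangle $U\supset[0,\tau]$ such that $X$ is holomorphic near $\{\zeta:\zeta^2\in\overline U\}$, and such that on this set $X(\zeta)\in\Sigma$ only for $\zeta=0$. By the last claim of Proposition~\ref{red},
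\[
g(X(\zeta))X'(\zeta)+g(X(-\zeta))X'(-\zeta)=2\zeta^{-2l}f(\zeta^2),
\]
with $f$ holomorphic near $\overline U$. With $\psi_\pm=(g/B')(X(\pm\sqrt v))$ this reads
\begin{equation}\label{f}
f(v)=v^{l+1/2}(\psi_+-\psi_-).
\end{equation}
The odd part of $g(X)X'$ does not contribute to \eqref{Ig}. Therefore
\begin{equation}\label{If}
I(t)=t\oint f(t\sigma^2)\,\sigma^{-2l}(1-\sigma^2)^{l+1/2}d\sigma,
\end{equation}
the integral being taken along a fixed thin loop around $[-1,1]$. If $f=\sum f_jv^j$, then
\[
I=2\sum_{j\ge0} b_jf_jt^{j+1},\qquad b_j=\frac{\Gamma(j-l+\frac12)\,\Gamma(l+\frac32)}{\Gamma(j+2)} .
\]
For $j\ge l$, Euler's integral restricted to $[\frac13,\frac23]$ gives $b_j\ge3^{-j-2}$. For $j<l$, the reflection formula gives
\[
|b_j|=\pi\prod_{i=0}^j\frac{l-j+\frac12+i}{i+1}\ge\pi .
\]
In particular $f\not\equiv0$, and $\operatorname{ord}_0I=\operatorname{ord}_0f+1$.

Consider a segment in the $v$-plane on which $f$ has no zeros and Proposition~\ref{signs} applies to the two branches $X(\pm\sqrt v)$. For every $\lambda\in\C$, the function $\Re\lambda(\psi_+-\psi_-)$ changes sign there at most $\mathcal S_2$ times. Averaging over $\arg\lambda$, we see that the total variation of $\arg(\psi_+-\psi_-)$ along the segment is at most $\pi\mathcal S_2$.

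(1) Take a sufficiently small square centered at $0$. Along each side, $\arg\zeta$ varies by $\pi/4$. Both $X(\zeta)-X(0)$ and $B'(X(\zeta))$ are asymptotic to nonzero constant multiples of $\zeta$. So Proposition~\ref{signs} applies on each side, with small triangles as the $\Omega_i$. By \eqref{f} and the argument principle, $\operatorname{ord}_0f\le2\mathcal S_2+l+1$.

(2) Below, constants depend only on $\omega_0$ and $\tau$. By compactness, $\partial U$ splits into a bounded number of segments on which Proposition~\ref{signs} applies. Moving the sides of $U$ slightly, which does not affect the constants, we may assume $f\neq0$ on $\partial U$. By \eqref{f}, the total variation of $\arg f$ along $\partial U$ is $O(m^8)$.

Take rectangles $[0,\tau]\subset U'\Subset U''\Subset U$ and a disc $\{|t|\le\delta\}\subset U'$. Take the loop in \eqref{If} so thin that $t\sigma^2\in U''$ for $t\in U'$. Using in turn \eqref{If}, Lemma~\ref{bern}, and the lower bounds for $|b_j|$ together with Cauchy's estimates, we get
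\[
\sup_{U'}|I|\le e^{O(m)}\sup_{U''}|f|\le e^{O(m^8)}\max_{|v|\le\delta/6}|f|\le e^{O(m^8)}\max_{|t|\le\delta}|I| .
\]
Jensen's inequality in $U'$ now bounds the number of zeros of $I$ on $[0,\tau]$ by $O(m^8)$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{remark}
The proof of Theorem~\ref{main} bounds the zeros of $J$ itself. Take $\eta=y\,dx$ and $m=2$. Then $I'=\oint dx/(2My)$ is, up to sign, the period $T$ of the vector field $\dot x=2My$, $\dot y=-(Ny^2+L)$, and $J$ is a multiple of $T'$. So under (R) a non-isochronous center has $O(n^9)$ critical periods.
\end{remark}

Condition (R) says that $B$ maps the upper half-plane onto a polygon with no convex finite corner. Such a polygon contains the half-plane attached to each of its sides, which is the content of Lemma~\ref{inv}. The following cases are not covered by Theorem~\ref{main}.
\begin{enumerate}
\item Systems \eqref{sys} with convex corners or non-real critical points. The density then lives on curves where $B$ is not real, and Lemma~\ref{cheb} does not apply. The first example is the strip $-\frac12<F<\frac32$ of Corollary~\ref{cor2}.
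\item Darboux systems that are not of the form \eqref{sys}. For these we know no reduction to a kernel with an explicit density.
\end{enumerate}
It would also be interesting to know whether, under (R), the bound can be made linear in $m$, and polynomial in $n$ for ovals surrounding many singular points.

\end{document}
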